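# Exact tails, resonant subdiffusion and unbounded spreading in a disordered long-range Heisenberg chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove three results on infinite-temperature spin transport in the random-field Heisenberg chain with exchange $r^{-\alpha}$, in which Kloss and Bar Lev observed subdiffusion numerically. At every time and every disorder strength $W$, the spin profile has an $x^{-2\alpha}$ tail, and we give an exact formula for its amplitude. At strong disorder and $3/2<\alpha<3$, the mean-square displacement is $D_\alpha t^{3/\alpha-1}/W$, with an explicit $D_\alpha$, over a time window that grows as a power of $W$. This subdiffusion comes from coherent oscillations of distant resonant pairs. For $3/2<\alpha<2$ the spreading never stops: at any disorder, the time-averaged mean-square displacement grows at least as $t^{(2-\alpha)/(\alpha-1)}/\ln t$. Nothing is assumed about level statistics or thermalization.

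*Introduction*.—Strong disorder can stop transport, and there are good arguments that this survives local interactions [1]. For short-range chains there is also rigorous work on localization and on the absence of normal conduction [2]. For interactions decaying as $r^{-\alpha}$, the picture rests mostly on resonance counting. In one dimension this predicts delocalization and a finite heat conductivity for $\alpha<2$ [3,4]. Rare thermal regions are expected to destabilize localization at larger $\alpha$ as well [5].

Kloss and Bar Lev simulated the random-field Heisenberg chain with $1.75\le\alpha\le3.25$ on up to 75 sites [6]. They found $x^{-2\alpha}$ tails in the spin profile, like those seen in clean chains and explained there by perturbation theory [7]. They also found a sublinear mean-square displacement (MSD), with an exponent that decreases with $\alpha$. Subdiffusion is usually attributed to rare bottlenecks [8], but their long-range version of this Griffiths picture turned out to be diffusive. Two questions were left open: *what produces the subdiffusion, and does the spreading continue beyond the simulated times?*

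The closest analytical work is by Kawa and Machnikowski [9]. They treated a single excitation at strong disorder with a two-site approximation, in the spirit of Anderson's and Levitov's resonance counting [1,10]. On the many-body side, light cones for power-law interactions limit spreading from above [11]. The known lower bounds that use conserved or almost conserved operators are mainly applied to integrable chains [12]. We know of no growing lower bound on the MSD of the present model.

In this work we study the full interacting model of Ref. [6] in the thermodynamic limit. We derive its tail exactly and prove a subdiffusive law, with exponent and prefactor, at strong disorder. For $\alpha<2$ we prove power-law spreading at all times and every disorder strength. We do not determine the true exponent as $t\to\infty$ at fixed $W$, and we do not treat entanglement.

*Model*.—The spin-1/2 Hamiltonian is

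$$H=\sum_{i<j}J_{ij}\,\mathbf S_i\cdot\mathbf S_j+\sum_i h_iS_i^z,\qquad J_{ij}=|i-j|^{-\alpha},\tag{1}$$

with independent fields $h_i$, uniform in $[-W,W]$. Let $\mathrm{tr}$ be the normalized trace, $\mathbb E$ the disorder average, and $\langle O\rangle=\mathbb E\,\mathrm{tr}\,O$. On the infinite chain, the profile and the MSD are

$$C_x(t)=\langle S_x^z(t)S_0^z\rangle,\qquad \sigma^2(t)=\sum_x x^2C_x(t).\tag{2}$$

We also use the transverse relaxation function $g(t)=2\sum_x\langle S_x^+(t)S_0^-\rangle$.

We write $\mathcal L=[H,\cdot\,]$ and $\|O\|^2=\langle O^\dagger O\rangle$. For a single sample, $\|O\|_q=(\mathrm{tr}|O|^q)^{1/q}$, and $\|O\|_\infty$ is the operator norm. The positive constants $c$ and $K$ depend only on $\alpha$ and may change from line to line.

*Method*.—On $L$ sites let $X=\sum_jf_jS_j^z$, with $f_j=e^{ikj}/k$, or $f_j=j$ when $k=0$. For $\alpha>3/2$,

$$\sigma_k^2(t)\equiv\sum_x\frac{2(1-\cos kx)}{k^2}\,C_x(t)=\lim_{L\to\infty}\frac1L\|X(t)-X\|^2,\tag{3}$$

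and $\sigma_0=\sigma$. The MSD is therefore a squared norm. At strong disorder we approximate $X(t)$ in this norm by an explicit operator, with errors that are uniform in $L$.

At arbitrary disorder we use a Mazur-type inequality [12]. Take $k=0$ and let $I=i[H,X]$ be the current. Then for any operator $T$,

$$\frac1t\int_0^t\|X(s)-X\|^2ds\ \ge\ c\,\|(\mathcal L-i/t)^{-1}I\|^2\ \ge\ c\,\frac{|\langle T^\dagger I\rangle|^2}{\|(\mathcal L+i/t)T\|^2}.\tag{4}$$

The first step is the spectral theorem together with $(1-\sin y/y)/y^2\ge c/(1+y^2)$. The second is the Cauchy–Schwarz inequality. Our $T$ moves one magnon between two distant blocks at almost no cost in energy. It is defined through the exact dynamics of the blocks, which we never have to solve.

For the tails we use the identity

$$\mathrm{tr}\,[a,a'][b,b']=\mathrm{tr}\,[a,b][a',b']-\mathrm{tr}\,[a,b'][a',b].\tag{5}$$

To obtain it, write the left side as $\mathrm{tr}\,a[a',[b,b']]$ and apply the Jacobi identity. Every spin component is a commutator, so Eq. (5) makes $C_x$ quadratic in commutators between distant spins. All proofs are in the Supplementary material.

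*Results*.—We begin with the tail of the profile.

**Theorem 1.** *For $\alpha>1$, $W\ge0$ and $t>0$,*

$$\lim_{|x|\to\infty}|x|^{2\alpha}C_x(t)=\frac1{16}\int_0^t\!\!\int_0^t|g(s-s')|^2\,ds\,ds'\ \ge\ \frac{t^2}{24(1+Wt)}.\tag{6}$$

*In particular, $\sigma^2(t)$ is finite if and only if $\alpha>3/2$.*

The amplitude has the form of Förster's overlap of two line shapes [13]. Here the formula is exact, and the line shape is that of the interacting chain. No disorder strength prevents the amplitude from growing at least linearly in time.

Next we consider strong disorder. With $\mathcal J_0$ the Bessel function, define the pair profile for $x\ne0$ by

$$C_x^{\rm p}(t)=\frac{\pi}{16W|x|^\alpha}\,\Phi\!\left(\frac{t}{|x|^\alpha}\right),\qquad \Phi(u)=\int_0^u\mathcal J_0(v)\,dv.\tag{7}$$

This is what the two-site approximation of Ref. [9] suggests for our model. Define $\sigma_{{\rm p},k}$ by the sum in Eq. (3) with $C_x^{\rm p}$ in place of $C_x$, and let $\sigma_{\rm p}=\sigma_{{\rm p},0}$. The next theorem shows that Eq. (7) is asymptotically exact in the many-body chain.

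**Theorem 2.** *Let $\alpha>3/2$, $t\ge1$ and $\delta=(t^{5+1/\alpha}/W)^{1/4}\le1$. Then for all $k$,*

$$|\sigma_k(t)-\sigma_{{\rm p},k}(t)|\le K\delta\,\sigma_{\rm p}(t).\tag{8}$$

*Consequently, as $t,W\to\infty$ with $\delta\to0$,*

$$W\sigma^2(t)=(1+o(1))\times\begin{cases}D_\alpha\,t^{\gamma},&3/2<\alpha<3,\\ (\pi/24)\ln t,&\alpha=3,\\ (\pi/8)\,\zeta(\alpha-2),&\alpha>3,\end{cases}\tag{9}$$

*where*

$$\gamma=\frac3\alpha-1,\qquad D_\alpha=\frac{\pi\,2^{-\gamma}}{8(3-\alpha)}\,\frac{\Gamma\big(\frac{1-\gamma}2\big)}{\Gamma\big(\frac{1+\gamma}2\big)}.$$

The exponent has a simple origin. Two spins at distance $r$ are resonant with probability of order $r^{-\alpha}/W$, and they exchange in a time $r^\alpha$. By time $t$, the pairs with $r<t^{1/\alpha}$ have contributed about $\sum_{r<t^{1/\alpha}}r^{2-\alpha}/W$ to the MSD. This gives $\gamma=5/7$, $1/2$ and $1/5$ at $\alpha=1.75$, $2$ and $2.5$.

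Fourier inversion of Eq. (8) shows that $C_x/C_x^{\rm p}\to1$ as $W\to\infty$ at fixed $x\neq0$ and $t\ge1$. The limiting profile falls as $|x|^{-\alpha}$ for $|x|\ll t^{1/\alpha}$ and as $t|x|^{-2\alpha}$ for $|x|\gg t^{1/\alpha}$, so it has no diffusive scaling form. Its nearest-neighbor term oscillates at the exchange frequency even after the disorder average.

Our last result holds at every disorder strength and has no upper limit on time.

**Theorem 3.** *For $3/2<\alpha<2$, $W\ge0$ and all $t\ge1$,*

$$\frac1t\int_0^t\sigma^2(s)\,ds\ \ge\ \frac{c\;t^{1/(\alpha-1)}}{(1+Wt)\,\ln(2+t+W)}.\tag{10}$$

For every $W>0$, the asymptotic growth exponent of the time-averaged MSD is therefore at least

$$\gamma_{\min}=\frac{2-\alpha}{\alpha-1}.\tag{11}$$

This equals $1/3$ at $\alpha=1.75$ and tends to the diffusive value $1$ as $\alpha\to3/2$. It does not depend on the disorder. At $W=0$ the bound is superlinear, so the clean isotropic chain is not diffusive in this range, contrary to what Ref. [6] assumed.

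*Discussion*.—Theorem 2 gives a mechanism for subdiffusion that needs no bottlenecks. It also shows what the classical model of Ref. [6] misses. Hopping at a constant rate proportional to $r^{-2\alpha}$ corresponds to $\Phi(u)\simeq u$, and summing this over all distances gives diffusion. The sublinear law arises because a coherent pair stops contributing once it has oscillated.

The theorem reproduces three features reported in Ref. [6]: an exponent that decreases with $\alpha$, the failure of diffusive rescaling, and oscillations at strong disorder. The comparison is only qualitative, because our proved window $t\ll W^{\alpha/(5\alpha+1)}$ is too short to cover simulations at $W\le12$.

Within this window $1/4-C_0(t)\le K\sigma_{\rm p}^2\ll1$, so almost all spins are still frozen. A growing averaged MSD is therefore not by itself evidence of thermalization. Theorem 3 does not claim thermalization either. For $3/2<\alpha<2$ it excludes a bounded or logarithmically growing MSD. It also excludes any Griffiths-type exponent that tends to zero as the disorder increases.

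We end with a heuristic estimate, which we have not proved. A segment of length $r$ contains about $r^{2-\alpha}/W$ resonant pairs of size $r$. For $\alpha<2$ these pairs begin to interact when this number reaches one [3], at a time $t_*\sim W^{\alpha/(2-\alpha)}$. If Eq. (9) holds until then and diffusion follows, the diffusion constant is of order $\sigma^2(t_*)/t_*\sim W^{-(\alpha-1)/(2-\alpha)}$. At $\alpha=1.75$ this gives $t_*\sim W^7$ and a diffusion constant of order $W^{-3}$. The disagreement that Ref. [6] noted with the theory of Ref. [4] may therefore be a very long crossover.

## Supplementary material

*Locality and the thermodynamic limit*.—In this part and the next, $W$ and $t$ are fixed, and $K_t$ may depend on both. Let $\mathsf J$ be the matrix of couplings, with ones on the diagonal. For single-site operators of norm at most one, the standard Lieb–Robinson iteration [14] gives

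$$\|[a_i(s),b_j]\|_\infty\le2\,(e^{v|s|\mathsf J})_{ij},\qquad v=v(\alpha,W).\tag{12}$$

This holds for every length and every sample. It remains true if bonds are deleted from both $H$ and $\mathsf J$. Evolved local operators converge in norm as the chain grows, uniformly in the fields [14].

A path of $m$ steps from $i$ to $j$ contains a step of length at least $|i-j|/m$. Hence $(\mathsf J^m)_{ij}\le m^{\alpha+1}K^m|i-j|^{-\alpha}$, and for $|s|\le t$ the right side of Eq. (12) is at most $K_t(1+|i-j|)^{-\alpha}$. Equation (5) then gives, for any components $\mu,\nu$,

$$|\mathrm{tr}\,S_i^\mu(s)S_j^\nu|\le K_t(1+|i-j|)^{-2\alpha}.\tag{13}$$

The total magnetization is conserved, so the rows and columns of the real matrix $\langle S_i^z(t)S_j^z\rangle$ sum to $1/4$. Therefore

$$\|X(t)-X\|^2=\sum_{i,j}|f_i-f_j|^2\langle S_i^z(t)S_j^z\rangle.$$

Equation (3) follows from Eq. (13) by dominated convergence.

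*Amplitude of the tail*.—We prove Theorem 1. Since $C_x=C_{-x}$, we may take $x>0$. Set $a=S_0^1(t)$, $a'=S_0^2(t)$, $b=S_x^1$ and $b'=S_x^2$, where $1,2$ label the transverse components. Then $C_x=-\langle[a,a'][b,b']\rangle$.

Fix $n$ and take $x>2n$. Let $U$ be the sum of the bonds between $[-n,n]$ and $[x-n,x+n]$. Once these are deleted, the long step of a path from $0$ to $x$ must start outside the first interval or end outside the second. The reduced matrix $\mathsf J'$ therefore satisfies

$$x^\alpha(\mathsf J'^m)_{0x}\le m^\alpha\sum_{l+l'=m-1}\ \sum_{\max(|i|,|j|)>n}(\mathsf J^l)_{0i}(\mathsf J^{l'})_{j0}.$$

The right side is at most $m^{\alpha+1}K^m$ and vanishes as $n\to\infty$. By Eq. (12), evolution with $H-U$ gives $x^\alpha\|[a,b]\|_\infty\le\varepsilon_n$, where $\varepsilon_n\to0$.

Restoring $U$ changes $a$ by $i\int_0^t[U(s),a]\,ds+O(t^2\|U\|_\infty^2)$. For $u=(\mu,s)$ define

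$$\Sigma_u=\sum_{|j|\le n}S_j^\mu(s),\qquad \Sigma'_u=\sum_{|j|\le n}S_{x+j}^\mu(s),\qquad \int du=\sum_\mu\int_0^tds.$$

As $x\to\infty$ at fixed $n$, we have $x^\alpha U(s)=\sum_\mu\Sigma_u\Sigma_u'+o(1)$, and operators near $0$ commute asymptotically with operators near $x$. In operator norm, therefore,

$$x^\alpha[a,b]=i\int du\,[\Sigma_u,a][\Sigma'_u,b]+O(\varepsilon_n)+o(1).$$

The other three cross commutators obey the same formula.

Averages of products of operators near $0$ and near $x$ factorize as $x\to\infty$. Indeed, each factor is approximated in norm by evolution in a finite interval, and disjoint intervals have independent fields. Equation (5) thus gives, up to $O(\varepsilon_n)+o(1)$,

$$x^{2\alpha}C_x=\iint du\,dw\,\langle[\Sigma_u,a][\Sigma_w,a']\rangle\,\big\langle[\Sigma'_u,b][\Sigma'_w,b']-[\Sigma'_u,b'][\Sigma'_w,b]\big\rangle.$$

By Eq. (5) again, the last factor is $\langle[\Sigma'_u,\Sigma'_w][b,b']\rangle$, which is antisymmetric in $u,w$. We antisymmetrize the first factor and use Eq. (5) once more:

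$$x^{2\alpha}C_x=\frac12\iint du\,dw\,\langle i[\Sigma_u,\Sigma_w]S_0^z(t)\rangle\langle i[\Sigma'_u,\Sigma'_w]S_x^z\rangle+O(\varepsilon_n)+o(1).\tag{14}$$

Now let $n\to\infty$, and write $w=(\nu,s')$. Each factor in Eq. (14) is a double sum over sites, which converges absolutely by Eqs. (5) and (12). By translation invariance we may fix the site of $S^\nu(s')$ and sum over the site of $S^z$ instead. That sum is conserved, so both factors tend to

$$\sum_j\big\langle S_j^\mu(s-s')\,i[S_0^\nu,S_0^z]\big\rangle.$$

By rotation symmetry about $z$, the only nonzero entries of this matrix are two of modulus $|\mathrm{Re}\,g|/4$ and two of modulus $|\mathrm{Im}\,g|/4$. Their squares sum to $|g|^2/8$. This proves the equality in Eq. (6).

For the lower bound, note that $g(s)=\lim_L2L^{-1}\langle S^+_{\rm tot}(s)S^-_{\rm tot}\rangle$ and $\mathcal LS^+_{\rm tot}=\sum_jh_jS_j^+$. Hence $\mathrm{Re}\,g(s)\ge1-W^2s^2/6$. So $|g(s-s')|\ge5/6$ on the part of $[0,t]^2$ where $W|s-s'|\le1$, whose area is at least $t^2/(1+Wt)$. ∎

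*Dynamics of one pair*.—This part and the next two prove Theorem 2. For a bond $e=(i,j)$ with $i<j$, set

$$h_e=h_i-h_j,\quad b_e=S_i^+S_j^-,\quad \boldsymbol\tau_e=\big(b_e+b_e^\dagger,\ -i(b_e-b_e^\dagger),\ S_i^z-S_j^z\big).$$

Write $H=H_h+H_1$, where $H_h$ is the field term. The exchange is $H_1=H_{zz}+\sum_eV_e$, with $V_e=J_e\tau_e^x/2$.

Under $H_h+H_{zz}+V_e$, the pseudospin $\boldsymbol\tau_e$ precesses in the field $(J_e,0,\Delta_e)$. The detuning is a conserved operator,

$$\Delta_e=h_e+\varphi_e,\qquad \varphi_e=\sum_{l\ne i,j}(J_{il}-J_{jl})S_l^z,\qquad\|\varphi_e\|_\infty\le2\zeta(\alpha).$$

In a time $s$, this dynamics changes $X$ by

$$A_e(s)=\tfrac12(f_i-f_j)\,\mathbf a(\Delta_e,s)\cdot\boldsymbol\tau_e.$$

With $\Omega^2=\Delta^2+J_e^2$, the coefficients are

$$a_x=\frac{J_e\Delta}{\Omega^2}(1-\cos\Omega s),\quad a_y=\frac{J_e}\Omega\sin\Omega s,\quad a_z=-2p,\quad p=\frac{J_e^2}{\Omega^2}\sin^2\frac{\Omega s}2.$$

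Here $p$ is the flip probability, and $|\mathbf a|^2=4p$. Differentiating in $s$ and using $\int_{-\infty}^\infty\sin(u\cosh y)\,dy=\pi\mathcal J_0(u)$ for $u>0$, we find

$$\int p\,d\Delta=\frac\pi2J_e\,\Phi(J_e|s|).\tag{15}$$

In particular $\Phi(u)>0$ for $u>0$. Since $\Phi(u)\simeq u$ at small $u$ and $\Phi(\infty)=1$, we have $c\min(1,u)\le\Phi(u)\le K\min(1,u)$. With $\rho=t^{1/\alpha}$, it follows that

$$\sigma_{\rm p}^2(t)=\frac\pi{8W}\sum_{r\ge1}r^{2-\alpha}\Phi(tr^{-\alpha})\ \ge\ \frac{c\rho^3}{tW}.\tag{16}$$

*Commutators with other bonds*.—We expand operators in Pauli strings $P$, with coefficients $O(P)$. The size $|P|$ is the number of sites on which $P$ is not the identity. Suppose a two-site string fails to commute with $P$. Then one of its two sites lies in the support both before and after the commutator is taken, and the support changes by at most the other site.

**Lemma 1.** *Let $O_e$ depend on the fields only through $h_e$. Let $\omega_e(P)\ge0$ be nonrandom weights, positive wherever $O_e(P)$ can be nonzero, with $\sum_e\omega_e(P)\le m|P|$. For $n=1$ or $2$, consider*

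$$Z=\sum_{e,e_1,\dots,e_n}\xi_{e,e_1,\dots,e_n}\,[w^{(n)}_{e_n},\dots[w^{(1)}_{e_1},O_e]\dots].$$

*Here each $w^{(l)}_{e'}$ is a nonrandom combination of two-site strings on $e'$ with norm at most $J_{e'}$, and $\mathbb E(|\xi_{e,e_1,\dots,e_n}|^2\mid h_e)\le\varepsilon^2$. Then*

$$\|Z\|^2\le Km\,\varepsilon^2\sum_{e,P}|P|^{2n+1}\,\frac{\mathbb E|O_e(P)|^2}{\omega_e(P)}.$$

*Proof.* Expand each $w$ in at most nine strings. A history consists of $e$, $P$ and $n$ two-site strings. It produces at most one string $P'$, whose size differs from $|P|$ by at most $n$. Give the history the weight $\omega_e(P)J_{e_1}\cdots J_{e_n}$.

Each bond touches the string it produces, and $P$ is determined by $P'$ and the two-site strings. The histories ending in $P'$ therefore have total weight at most $Km|P'|^{n+1}$. By Cauchy–Schwarz,

$$|Z(P')|^2\le Km|P'|^{n+1}\sum_{\text{histories}\to P'}J_{e_1}\cdots J_{e_n}\,|\xi|^2\,\frac{|O_e(P)|^2}{\omega_e(P)}.$$

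Now average over the fields and sum over $P'$. Each bond also touches the string it acts on, so at fixed $P$ the bond sums give at most $K|P|^n$. ∎

**Lemma 2.** *If $O_e=A_e(s)$ with $|s|\le t$, then $\|Z\|\le K\sqrt L\,\varepsilon\,\rho^{n+1}\sigma_{\rm p}(t)$.*

*Proof.* The strings that come from $a_x$ and $a_y$ are transverse exactly at the two ends of $e$, so they determine $e$. We give them weight $1$. The strings from $a_z$ are diagonal and touch $e$. We give them weight $\min(1,tJ_e)$. Then we may take $m=K\rho$. Moreover $a_z^2=p|\mathbf a|^2\le\min(1,tJ_e)|\mathbf a|^2$, which compensates the division by the weight.

It remains to control the sizes. Each $a_\mu$ is an entire, square-integrable function of $\Delta$ of exponential type at most $t$. By the Paley–Wiener theorem,

$$a_\mu(h_e+\varphi_e,s)=\int_{-t}^t\hat a_\mu(u)\,e^{iuh_e}e^{iu\varphi_e}\,du.$$

The operator $e^{iu\varphi_e}$ is a product over sites. Its squared Pauli coefficients describe independent sites, with site $l$ occupied with probability $\sin^2[u(J_{il}-J_{jl})/2]$. These probabilities sum to at most $K\rho$. The $(2n+1)$-th moment of the size, including the ends of $e$, is therefore at most $K\rho^{2n+1}$.

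The density of $h_e$ is at most $1/(2W)$. Plancherel's theorem in $h_e$, applied to each coefficient, gives

$$\sum_P|P|^{2n+1}\,\mathbb E|(a_\mu\tau_e^\mu)(P)|^2\le\frac{K\rho^{2n+1}}W\int a_\mu^2\,d\Delta.$$

Insert this in Lemma 1. Then use $|f_i-f_j|\le|i-j|$, Eq. (15), and $\Phi(J_e|s|)\le K\Phi(J_et)$. ∎

*Error of the pair approximation*.—Set

$$\Lambda=4\zeta(\alpha)\,(t/\rho)^3\delta^{-2},$$

so that $\Lambda\ge\rho$ and $\Lambda\ge2\|\varphi_e\|_\infty$. Call a bond resonant if $|h_e|\le\Lambda$. Split $\sum_eV_e=V_{\rm r}+V_{\rm n}$ into resonant and nonresonant parts. For $e'\ne e$, the conditional density of $h_{e'}$ given $h_e$ is at most $1/(2W)$. Hence

$$\mathbb P(|h_{e'}|\le\Lambda\mid h_e)\le\frac\Lambda W,\qquad \mathbb E\big(h_{e'}^{-2}1_{|h_{e'}|>\Lambda}\mid h_e\big)\le\frac1{W\Lambda}.\tag{17}$$

We solve the resonant bonds one at a time. The others are removed by a first-order rotation, as is usual in strong-disorder perturbation theory [2,15]. Define

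$$A=\sum_{e\ {\rm res}}A_e,\qquad\Theta=\sum_{e\ {\rm nonres}}\frac{J_e}{2h_e}(b_e-b_e^\dagger),\qquad\tilde X=X+A-[\Theta,X+A].$$

Then $[H_h,\Theta]=V_{\rm n}$. The equation of motion of $A_e$ gives

$$(\partial_s-i\mathcal L)(X+A)=-i[V_{\rm n},X+A]-iB,\qquad B=\sum_{e\ne e'\ {\rm res}}[V_{e'},A_e].$$

Combining these relations with the Jacobi identity, we get the exact residual

$$\begin{aligned}-i(\partial_s-i\mathcal L)\tilde X={}&[H_1,[\Theta,X]]-[\Theta,[V_{\rm r},X]]-B\\&+[H_1,[\Theta,A]]-\sum_{e\ {\rm res}}[\Theta,[H_{zz}+V_e,A_e]].\end{aligned}$$

We bound its terms in units of $K\sqrt L$, using Eq. (17).

- The first two are at most $(W\Lambda)^{-1/2}$. This follows from Lemma 1 for two-site operators $O_e$ with unit weights, since $\sum_rr^{2-2\alpha}<\infty$.
- The term $B$ is at most $\rho^2(\Lambda/W)^{1/2}\sigma_{\rm p}$, by Lemma 2 with $n=1$.
- The last two are at most $\rho^3(W\Lambda)^{-1/2}\sigma_{\rm p}$, by Lemma 2 with $n=2$.

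In these estimates a bond of $\Theta$ never coincides with a resonant bond $e$, so Eq. (17) applies. In the same units, $[\Theta,X]$ is at most $(W\Lambda)^{-1/2}$ and $[\Theta,A]$ is at most $\rho^2(W\Lambda)^{-1/2}\sigma_{\rm p}$.

Since $e^{is\mathcal L}$ preserves the norm, Duhamel's formula gives, for $|s|\le t$,

$$\frac{\|X(s)-X-A(s)\|}{\sqrt L}\le Kt\left[\frac1{\sqrt{W\Lambda}}+\left(\rho^2\sqrt{\frac\Lambda W}+\frac{\rho^3}{\sqrt{W\Lambda}}\right)\sigma_{\rm p}\right]\le K\delta\sigma_{\rm p}.\tag{18}$$

The last step uses Eq. (16), the value of $\Lambda$, and $\Lambda\ge\rho$.

Now use $\|X(t)-X\|=\|X(t/2)-X(-t/2)\|$. Only $a_y$ is odd in time, and $a_y(\Delta,t/2)^2=p(\Delta,t)$. The $a_y$ terms of different bonds are orthogonal, so

$$\|A(t/2)-A(-t/2)\|^2=\frac12\sum_e|f_i-f_j|^2\,\big\langle p(\Delta_e,t)1_{|h_e|\le\Lambda}\big\rangle.\tag{19}$$

The density of $h_e$ is $(2W)^{-1}(1-|h|/2W)_+$. By Eq. (15), $(2W)^{-1}\int p\,d\Delta=4C^{\rm p}_{j-i}$. Using $p\le J_e^2/\Delta^2$ and $\Lambda\ge2\|\varphi_e\|_\infty$, we obtain

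$$0\le4C^{\rm p}_{j-i}-\big\langle p\,1_{|h_e|\le\Lambda}\big\rangle\le\frac{2\Lambda}WC^{\rm p}_{j-i}+\frac{2J_e^2}{W\Lambda}.$$

Replacing the average in Eq. (19) by $4C^{\rm p}_{j-i}$ thus changes the norm by at most $K\sqrt L\,[(\Lambda/W)^{1/2}\sigma_{\rm p}+(W\Lambda)^{-1/2}]$. This is within the error of Eq. (18). Letting $L\to\infty$ proves Eq. (8).

For $3/2<\alpha<3$, the sum in Eq. (16) is a Riemann sum in $r/\rho$. It is asymptotic to

$$\int_0^\infty r^{2-\alpha}\Phi(tr^{-\alpha})\,dr=\frac{t^\gamma}{3-\alpha}\int_0^\infty u^{-\gamma}\mathcal J_0(u)\,du=\frac{8}{\pi}D_\alpha t^\gamma.$$

The other two cases of Eq. (9) follow from $\Phi(\infty)=1$ and $\Phi(u)\le K\min(1,u)$. ∎

*A slow operator that carries current*.—This part and the next prove Theorem 3. Set

$$\lambda=\ln(2+t+W),\qquad R=\lceil(t\lambda)^{1/(\alpha-1)}\rceil\ge t.$$

Divide the chain into cells of $3R$ sites. In one cell, let $\mathcal A$ be the first $R$ sites and $\mathcal B$ the last $R$. Let $\mathcal L_0$ be the commutator with those terms of $H$ that lie inside $\mathcal A$ or inside $\mathcal B$.

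Let $d_i$ be the distance from $i$ to the complement of $\mathcal A\cup\mathcal B$ in $\mathbb Z$. Let $E_n$ keep only the Pauli strings supported in $\{i:d_i\ge n\}$. It is a normalized partial trace, so it is an orthogonal projection and also contracts the operator norm. We use the soft cutoff

$$\chi=\frac1R\sum_{n=1}^RE_n.$$

The current is $I=\frac i2\sum_{i<j}(j-i)^{1-\alpha}(S_i^+S_j^--S_i^-S_j^+)$. The part of $\chi I$ that raises the magnetization of $\mathcal A$ by one is $iF$, where

$$F=\sum_{i\in\mathcal A,\,j\in\mathcal B}\kappa_{ij}S_i^+S_j^-,\qquad\kappa_{ij}=\frac{\min(d_i,d_j)}{2R}(j-i)^{1-\alpha}.$$

Its norm obeys $\|F\|^2\ge cR^{4-2\alpha}$. Define

$$Y=(\mathcal L_0^2+t^{-2})^{-1}F=\frac t2\int e^{-|s|/t}e^{is\mathcal L_0}F\,ds,\qquad M=\langle F^\dagger Y\rangle.$$

The test operator of the cell is $\chi Y$. Since $Y$ also raises the magnetization of $\mathcal A$ by one,

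$$\langle(\chi Y)^\dagger I\rangle=iM,\qquad\|(\mathcal L_0+i/t)Y\|^2=M,\qquad\|Y\|^2\le t^2M.\tag{20}$$

**Lemma 3.** $M\ge c\,t^2\|F\|^2/(1+Wt)$.

*Proof.* We first show that $G(s)=\langle F^\dagger e^{is\mathcal L_0}F\rangle$ is nonnegative. The argument is borrowed from reflection positivity for long-range couplings [16].

Label the sites of both blocks by their distances $y,y'$ from the center of the cell. Then $\kappa_{yy'}$ is proportional to $(y+y')^{1-\alpha}\min(d_y,d_{y'})$. Both factors are positive semidefinite matrices, because

$$(y+y')^{1-\alpha}\propto\int_0^\infty\theta^{\alpha-2}e^{-\theta y}e^{-\theta y'}d\theta,\qquad\min(d,d')=\sum_{n\ge1}1_{d\ge n}1_{d'\ge n}.$$

By the Schur product theorem, $\kappa\ge0$.

Let $\mathsf g_{yy'}=\langle S_y^-e^{is\mathcal L_0}S_{y'}^+\rangle$ in block $\mathcal A$. The two blocks are independent and are mirror images in distribution, so block $\mathcal B$ contributes the complex conjugate matrix. Therefore

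$$G(s)=\mathrm{Tr}(\kappa\,\mathsf g\,\kappa\,\mathsf g^\dagger)\ge0.$$

Next we bound $\|\mathcal L_0F\|$. The fields contribute at most $W\|F\|$. Since $\mathbf S_i\cdot\mathbf S_l$ commutes with $S_i^++S_l^+$, the exchange inside $\mathcal A$ contributes

$$\sum_j\sum_{i<l}J_{il}(\kappa_{ij}-\kappa_{lj})[\mathbf S_i\cdot\mathbf S_l,S_i^+]S_j^-.$$

These terms are orthogonal, and $|\kappa_{ij}-\kappa_{lj}|\le K|i-l|R^{-\alpha}$. For $\alpha>3/2$ their sum has norm at most $KR^{1-\alpha}\le K\|F\|/R$. Block $\mathcal B$ is treated in the same way.

Thus $\|\mathcal L_0F\|\le K(W+1/t)\|F\|$. Since $G(s)\ge\|F\|^2-s^2\|\mathcal L_0F\|^2/2$, we have $G(s)\ge\|F\|^2/2$ for $|s|\le ct/(1+Wt)$. The claim follows from $M=\frac t2\int e^{-|s|/t}G(s)\,ds$ and $G\ge0$. ∎

*Coupling the blocks to the chain*.—It remains to show that $\chi Y$ is also slow under the full dynamics. The norm inequality and the grouping of bonds by scale below follow Chen and Lucas [11].

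**Lemma 4.** *For $q\ge4$ and any $Y$ supported in $\mathcal A\cup\mathcal B$,*

$$\|(\mathcal L\chi-\chi\mathcal L_0)Y\|_2\le KqR^{1-\alpha}\big(\|Y\|_2+\sqrt R\,e^{-q}\|Y\|_\infty\big).$$

*Proof.* Let $Z$ be the sum of any set of exchange terms of $H$. Each of its three spin components is a quadratic polynomial in independent signs. Bonami's inequality, $\|\cdot\|_q\le(q-1)\|\cdot\|_2$ for such polynomials [17], gives $\|Z\|_q\le Kq\|Z\|_2$. By Hölder's inequality and interpolation,

$$\|[Z,O]\|_2\le2\|Z\|_q\|O\|_2^{1-2/q}\|O\|_\infty^{2/q}\le Kq\|Z\|_2\big(\|O\|_2+e^{-q}\|O\|_\infty\big).\tag{21}$$

Write $\mathcal L\chi-\chi\mathcal L_0=\chi(\mathcal L-\mathcal L_0)+[\mathcal L,\chi]$. In the first term, a bond with one end outside $\mathcal A\cup\mathcal B$ produces strings that $\chi$ removes. Only the bonds between $\mathcal A$ and $\mathcal B$ survive. They have $\|Z\|_2\le KR^{1-\alpha}$, so Eq. (21) gives the required bound.

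In the second term the fields drop out, because they do not change supports. For $r=1,2,4,\dots$ and integer $m$, group the bonds whose length is in $[r,2r)$ and whose left end is in $[mr,(m+1)r)$. The sum $Z$ of such a group is supported in $[mr,(m+3)r)$ and has $\|Z\|_2\le Kr^{1-\alpha}$.

Let $n_-$ and $n_+$ be the minimum and maximum of $d_i$ on this interval, and put $\mathcal Z=[Z,\cdot\,]$. Then $\mathcal Z$ commutes with $E_n$ for $n\le n_-$, while $\mathcal ZE_n=E_n\mathcal Z=0$ for $n>n_+$. With the projection $\Pi=E_{n_-}-E_{n_++1}$, it follows that

$$[\mathcal Z,\chi]=\frac1R\sum_{n_-<n\le n_+}\Pi\,[\mathcal Z,E_n]\,\Pi.$$

Only groups with $n_+>n_-$ contribute, and $n_+-n_-\le\min(3r,R)$. Equation (21) gives

$$\|[\mathcal Z,\chi]Y\|_2\le Kq\min(1,r/R)\,r^{1-\alpha}\big(\|\Pi Y\|_2+e^{-q}\|Y\|_\infty\big).$$

The projection $\Pi$ selects the strings for which the minimum of $d_i$ over the support lies in $[n_-,n_+]$. If a value $n$ lies in this range and $n_+>n_-$, the interval contains a site with $d_i=\max(n,1)$. There are at most four such sites, and each lies in three intervals of a given scale. So at each scale, a string lies in the range of at most twelve contributing projections.

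This bounded overlap applies to both the inputs and the outputs of $[\mathcal Z,\chi]$. Also, at most $6R$ groups contribute at each scale. The sum over the groups of scale $r$ therefore has norm at most

$$Kq\min(1,r/R)\,r^{1-\alpha}\big(\|Y\|_2+\sqrt R\,e^{-q}\|Y\|_\infty\big).$$

For $1<\alpha<2$, the sum of $\min(1,r/R)\,r^{1-\alpha}$ over dyadic $r$ is at most $KR^{1-\alpha}$. ∎

We now finish the proof of Theorem 3. By the integral formula for $Y$ and Lemma 3,

$$\|Y\|_\infty\le t^2\|F\|_\infty\le2t^2R\|F\|\le KtR\sqrt{(1+Wt)M}.$$

Choose $q=K\lambda$, with $K$ large enough that $q\ge4$ and $e^q\ge R^{3/2}\sqrt{1+Wt}$. Our choice of $R$ ensures that $\lambda tR^{1-\alpha}\le1$. Lemma 4 and Eq. (20) then give

$$\|(\mathcal L+i/t)\chi Y\|\le\sqrt M+K\lambda R^{1-\alpha}\,t\sqrt M\le K\sqrt M.$$

Let $T$ be the sum of the operators $\chi Y$ over the $N=\lfloor L/3R\rfloor$ cells. By Eq. (20), $|\langle T^\dagger I\rangle|=NM$. Every string in $(\mathcal L+i/t)\chi Y$ meets its own cell and has at most one site outside it. A given string can thus come from at most two cells, so $\|(\mathcal L+i/t)T\|^2\le KNM$.

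Equation (4) and Lemma 3 now yield

$$\frac1t\int_0^t\|X(s)-X\|^2ds\ \ge\ cNM\ \ge\ cN\,\frac{t^2R^{4-2\alpha}}{1+Wt}.$$

Divide by $L$ and let $L\to\infty$, using Eqs. (3) and (13):

$$\frac1t\int_0^t\sigma^2(s)\,ds\ \ge\ c\,\frac{t^2R^{3-2\alpha}}{1+Wt}.$$

Finally, $R\le2(t\lambda)^{1/(\alpha-1)}$, $\lambda\ge1$ and $(2\alpha-3)/(\alpha-1)<1$. This gives Eq. (10). ∎

## References

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958); I. V. Gornyi, A. D. Mirlin and D. G. Polyakov, Phys. Rev. Lett. **95**, 206603 (2005); D. M. Basko, I. L. Aleiner and B. L. Altshuler, Ann. Phys. **321**, 1126 (2006).

[2] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016); W. De Roeck, L. Giacomin, F. Huveneers and O. Prosniak, arXiv:2408.04338; W. De Roeck, A. Hannani and F. Huveneers, arXiv:2612.37679.

[3] A. L. Burin, arXiv:cond-mat/0611387; N. Y. Yao *et al.*, Phys. Rev. Lett. **113**, 243002 (2014).

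[4] D. B. Gutman *et al.*, Phys. Rev. B **93**, 245427 (2016).

[5] W. De Roeck and F. Huveneers, Phys. Rev. B **95**, 155129 (2017); K. S. Tikhonov and A. D. Mirlin, Phys. Rev. B **97**, 214205 (2018).

[6] B. Kloss and Y. Bar Lev, *Spin transport in disordered long-range interacting spin chain*, arXiv:1911.07857.

[7] B. Kloss and Y. Bar Lev, Phys. Rev. A **99**, 032114 (2019); A. Schuckert, I. Lovas and M. Knap, arXiv:1909.01351.

[8] K. Agarwal, S. Gopalakrishnan, M. Knap, M. Müller and E. Demler, Phys. Rev. Lett. **114**, 160401 (2015).

[9] K. Kawa and P. Machnikowski, arXiv:2009.05432 and arXiv:2106.08240.

[10] L. S. Levitov, Phys. Rev. Lett. **64**, 547 (1990).

[11] C.-F. Chen and A. Lucas, arXiv:2105.09960. See also M. C. Tran *et al.*, arXiv:2001.11509, and L. Shou *et al.*, arXiv:2611.18829.

[12] P. Mazur, Physica **43**, 533 (1969); T. Prosen, Phys. Rev. E **89**, 012142 (2014); *Microscopic Proof of Spin Transport and Crossover Exponents in the XXZ Chain at Infinite Temperature*, arXiv:2612.51189.

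[13] T. Förster, Ann. Phys. (Leipzig) **437**, 55 (1948).

[14] M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006); B. Nachtergaele, Y. Ogata and R. Sims, J. Stat. Phys. **124**, 1 (2006).

[15] W. De Roeck and F. Huveneers, Commun. Math. Phys. **332**, 1017 (2014).

[16] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[17] A. Bonami, Ann. Inst. Fourier **20**, 335 (1970).
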